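# Oversampling in mixed multiscale methods: contrast-free bounds, a matching lower bound, and one-layer bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chung, Efendiev and Leung constructed a mass-conservative multiscale method for Darcy flow with error $O(H)$. It uses $N_{\rm aux}$ basis functions and $O(\log(B/H))$ oversampling layers, where $B$ is the contrast. We improve this in three ways.

1. Under the same spectral gap assumption, $l=O(\log(1/H))$ layers suffice at every contrast, with $N+O(N_{\rm aux}/l)$ basis functions. Here $N$ is the number of elements.
2. A locally computed basis with $n$ functions per element and $l$ layers can achieve error $O(H)$ exactly when $nl^d\gtrsim\log^{d-1}(1/H)$. For composite media the sufficient condition is uniform in the contrast.
3. If the basis may be computed globally, supports of one layer suffice at fixed contrast. This takes $O(1)$ functions per element in the plane and $O(\log\log(1/H))$ in higher dimensions. The planar result settles, on the square, a problem left open by Ye.

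## 1. Setting and known results

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded connected Lipschitz polytope. Let $\kappa$ be measurable with $1\le\kappa\le B$. Distances and diameters are measured in the maximum norm. The mesh $\mathcal T_H$ consists of $N$ convex elements of diameter at most $H$. We write $\|\cdot\|$ for the $L^2(\Omega)$ norm, $V_0=H_0(\operatorname{div};\Omega)$, and
$$a(v,w)=\int_\Omega\kappa^{-1}v\cdot w,\qquad \|v\|_{a(D)}^2=\int_D\kappa^{-1}|v|^2,\qquad |\phi|_D^2=\int_D\kappa|\nabla\phi|^2 .$$

For $f\in L^2(\Omega)$ of mean zero, let $p(f)\in H^1(\Omega)$ be the mean-zero solution of $\int\kappa\nabla p\cdot\nabla q=\int fq$ for all $q\in H^1(\Omega)$. The velocity $u(f)=-\kappa\nabla p(f)\in V_0$ satisfies $\operatorname{div}u(f)=f$ and $\|u(f)\|_a\le C_\Omega\|f\|$, where $C_\Omega$ is the Poincaré constant of $\Omega$. On convex sets $A$ we use the Payne–Weinberger inequality [17]:
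$$\|q-\bar q\|_{L^2(A)}\le\gamma\operatorname{diam}(A)\|\nabla q\|_{L^2(A)},\qquad\gamma=\sqrt d/\pi. \tag{1}$$

**Gap assumption (S).** A finite partition $\mathcal A$ refines $\mathcal T_H$ into open cells of diameter at most $h$. Each cell $A$ carries a finite-dimensional space $Q_A\subset L^2(A)$ containing the constants, and
$$\inf_{c\in Q_A}\int_A\kappa|q-c|^2\le\frac{h^2}{\Lambda}\,|q|_A^2\qquad\text{for all }q\in H^1(A).$$
Put $N_{\rm aux}=\sum_A\dim Q_A$.

The $O(H)$ theorem of Chung, Efendiev and Leung [1] uses the bilinear partition of unity, for which their weight satisfies $\tilde\kappa\simeq\kappa H^{-2}$. Their setting is therefore (S) with $\mathcal A=\mathcal T_H$ and $Q_A$ spanned by the first local Neumann eigenfunctions. Up to a fixed factor, $\Lambda$ is the smallest omitted eigenvalue. They obtain velocity error $O(H)\|f\|$ with $N_{\rm aux}$ basis functions and $O(\log(B/H^2))$ layers.

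The strongest related results known to me are these.

- **High contrast.** Madureira and Sarkis [2] removed the contrast from the exponential localization of a primal hybrid method. They use different, face-based eigenproblems, and the selected modes become global unknowns. Hellman and Målqvist [3] obtained contrast-independent localization under geometric assumptions.
- **Mixed methods.** Henning, Li and Sprekeler [4] gave a pollution-free localized orthogonal decomposition. Alber, Ma and Scheichl [5] gave a mixed spectral generalized finite element method.
- **Local approximation.** Ma [6] proved that local harmonic spaces have $n$-widths $O(\exp(-cn^{1/d}))$. Hauck, Ma and Peterseim [7] improved this to $\exp(-cn^{1/(d-1)})$ and proved the local super-localization rate conjectured in [8]. At fixed contrast, these rates correspond to $\log^{(d-1)/d}(1/H)$ layers, or to fixed supports with $\log^{d-1}(1/H)$ functions per element.
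- **Lower bounds.** Ye [9] showed that locally computed bases with fixed radius and fixed local dimension cannot converge uniformly in $\kappa$. He left open whether globally computed bases with these bounds can achieve $O(H)$. Earlier fixed-support results need extra structure [10, 11].

## 2. Results

Let $Q_H$ be the discontinuous piecewise polynomials of degree at most $k$ on $\mathcal T_H$. Let $Q_H^0$ be its mean-zero subspace and $\Pi$ the $L^2$ projection onto $Q_H$.

Call a finite-dimensional space $V\subset V_0$ **$\varepsilon$-accurate** if $\operatorname{div}V\subset Q_H$ and, for every $g\in Q_H^0$, some $v\in V$ satisfies
$$\operatorname{div}v=g,\qquad\|u(g)-v\|_a\le\varepsilon\|g\|.$$
As in [1], the mixed method finds $(u_{ms},p_{ms})\in V\times Q_H^0$ such that
$$a(u_{ms},v)=(\operatorname{div}v,p_{ms}),\qquad(\operatorname{div}u_{ms},q)=(f,q)\qquad\text{for all }(v,q)\in V\times Q_H^0 .$$

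**Lemma 1.** If $V$ is $\varepsilon$-accurate, this problem has a unique solution. It satisfies $\operatorname{div}u_{ms}=\Pi f$ and
$$\|u(f)-u_{ms}\|_a\le\gamma H\|f-\Pi f\|+\varepsilon\|f\|, \tag{2}$$
$$\|\Pi p(\Pi f)-p_{ms}\|\le\varepsilon^2\|f\|,\qquad\|p(f)-p_{ms}\|\le(2\gamma C_\Omega H+\varepsilon^2)\|f\|. \tag{3}$$

### Arbitrary contrast

**Theorem 1.** Assume (S). For every integer $L\ge1$ there is an $\varepsilon$-accurate space with
$$\varepsilon=8^{d/2}C_\Omega\big(1+\sqrt{2d/\Lambda}\big)\,e^{-L\sqrt\Lambda/6},$$
spanned by at most
$$\dim Q_H+3\cdot8^d\,N_{\rm aux}/L$$
fields. Each field is supported in, and computed by local problems in, a cube of radius $8Lh+2H$.

In the setting of [1], take $h=H$, $k=0$ and $L=\lceil6\Lambda^{-1/2}\log(1/H)\rceil$. The error is then $O(H)\|f\|$, with the following gains.

- The number of layers does not involve $B$.
- The dimension is $N+O(N_{\rm aux}/L)$ instead of $N_{\rm aux}$.
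- The decay rate per layer grows like $\sqrt\Lambda$. The rate in [1] stays bounded as $\Lambda\to\infty$.

For general $k$ and $f\in H^{k+1}(\Omega)$, multiplying $L$ by $k+2$ gives velocity error $O(H^{k+2})$, again uniformly in $B$.

### The exact cost of a local construction

In Theorems 2 and 3, $\Omega=(0,1)^d$, the mesh is Cartesian with side $H\le1/2$, and $k=0$. Let $K_l$ denote the element $K$ enlarged by $l$ layers. Constants $c_d,C_d>0$ depend only on $d$.

An **$(n,l)$-local rule** assigns to each $\kappa$ and $K$ a space $V_K(\kappa)\subset L^2(\Omega)^d$ of dimension at most $n$. This space must be supported in $K_l$ and depend only on $\kappa|_{K_l}$. Put $V(\kappa)=\sum_KV_K(\kappa)$. This is essentially the model of [9].

Let $\mathcal K(M,\rho)$ be the class of bounded $\kappa\ge1$ for which each element splits into at most $M$ convex pieces with $\sup\kappa\le\rho\inf\kappa$ on each piece. The pieces may be arbitrarily thin, and the jumps between them arbitrarily large. The class $\mathcal K(1,\rho)$ contains every measurable $\kappa$ with $1\le\kappa\le\rho$.

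**Theorem 2.** Let $n,l\ge1$ be integers.

(a) There is a $(C_dMn,C_dl)$-local rule on $\mathcal K(M,\rho)$ whose spaces are $\varepsilon$-accurate with
$$\varepsilon=C_d\sqrt\rho\,\exp\!\big(-c_d\rho^{-1/2}(nl^d)^{1/(d-1)}\big).$$

(b) There is a fixed mean-zero $f\in C_c^\infty(\Omega)$ with the following property. If $lH\le1/20$, then for every $(n,l)$-local rule there is a smooth $\kappa$ with $1\le\kappa\le3$ and
$$\inf_{v\in V(\kappa)}\|u(f)-v\|_a\ge\exp\!\big(-C_d(nl^d)^{1/(d-1)}\big).$$

Up to constants, $nl^d\gtrsim\log^{d-1}(1/H)$ is therefore necessary and sufficient for error $O(H)$. At fixed contrast, the exponent in (a) is that of [7], and I claim no novelty for it. What (a) adds is uniformity in the jumps together with exact mass conservation. Part (b) turns the obstruction of [9] into a sharp rate, and shows that no local method can beat super-localization.

### One layer

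**Theorem 3.** Let $1\le\kappa\le B$ be measurable, and put
$$n=2\lceil3\sqrt B\rceil+2\quad(d=2),\qquad n=C_dB^{d/2}\log\log(8/H)\quad(d\ge3).$$
There is $C=C(d,B)$ such that the following hold.

(a) There is a $CH$-accurate space spanned by one field per element $K$, supported in $K_1$, and at most $n$ fields per vertex, supported in the elements touching that vertex. In particular, $\|u(f)-u_{ms}\|_a\le(C+\gamma)H\|f\|$.

(b) There is a subspace of $H_0^1(\Omega)$ spanned by at most $n$ functions per vertex, supported in the elements touching that vertex, whose Galerkin energy error for the Dirichlet problem is at most $CH\|f\|$ for all $f\in L^2(\Omega)$.

For fixed supports, this lowers the count $\log^{d-1}(1/H)$ to $O(1)$ when $d=2$ and to $O(\log\log(1/H))$ when $d\ge3$. In the plane, the only global information needed is a set of $O(\sqrt B)$ functions, the same for every vertex and every $H$. By Theorem 2(b), some nonlocal information is unavoidable.

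**Scope.** The spaces constructed here differ from those of [1]. As in the analysis of [1], local problems are solved exactly. Constants are not optimized, and I make no claim about the conditioning of the spanning sets. The contrast-free pressure bounds (3) are in $L^2$; converting them to the weighted pressure norm of [1] costs a factor of order $\sqrt B/H$. I do not know whether the double logarithm can be removed for $d\ge3$.

**Borrowed ideas.** The splitting into local particular and harmonic parts, and the restriction eigenproblem, come from Babuška and Lipton [12]. Lemma 3 uses Agmon-type exponential weights. Lemma 4 adapts the Gram determinant argument used to count harmonic functions of polynomial growth [13]. Higher order through polynomial sources follows [14]. The lower bound follows Ye's idea [9] of using coefficients that agree on many cores. The planar construction uses generalized polynomials in the spirit of Bers [15].

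## 3. From local approximation to a conservative method

**Proof of Lemma 1.** The map $\operatorname{div}:V\to Q_H^0$ is onto and $a$ is positive definite. So the solution exists, is unique, and satisfies $\operatorname{div}u_{ms}=\Pi f$.

The field $e=u(\Pi f)-u_{ms}$ is divergence-free and $a$-orthogonal to all divergence-free fields of $V$. Thus $u_{ms}$ is the best approximation of $u(\Pi f)$ among fields in $V$ with divergence $\Pi f$, and $\|e\|_a\le\varepsilon\|f\|$. By (1) and $\kappa\ge1$, we also have $\|u(f-\Pi f)\|_a\le\gamma H\|f-\Pi f\|$. This proves (2).

Let $g=\Pi p(\Pi f)-p_{ms}$, and take $v$ as in the definition of accuracy. Since $a(e,u(g))=0$,
$$\|g\|^2=(\operatorname{div}v,\,p(\Pi f)-p_{ms})=a(e,v)=a(e,v-u(g))\le\varepsilon^2\|f\|\,\|g\|.$$
Finally, $\|p(f)-p(\Pi f)\|$ and $\|(I-\Pi)p(\Pi f)\|$ are each at most $\gamma C_\Omega H\|f\|$. ∎

Now assume (S). Write $D_z(r)=\{x\in\Omega:|x-z|_\infty<r\}$. Fix an integer $L\ge1$ and a shift $y\in\mathbb R^d$.

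For $z\in y+Lh\mathbb Z^d$, let $\chi_z$ be the indicator of the cube with centre $z$ and side $Lh$, convolved with the normalized indicator of $(-h/2,h/2)^d$. Discard those $z$ for which $\chi_z=0$ on $\Omega$. On $\Omega$, the function $\chi_z$ vanishes outside $\omega_z=D_z(Lh)$. The tensor-product structure gives
$$\chi_z\ge0,\qquad\sum_z\chi_z=1,\qquad\sum_z|\nabla\chi_z|^2\le2d/h^2. \tag{4}$$
Let $m_z$ be the sum of $\dim Q_A$ over the cells on which $\nabla\chi_z\not\equiv0$.

Let $\Pi_0$ be the projection onto piecewise constants on $\mathcal T_H$. For $g\in L^2(\Omega)$ define $Rg\in V_0$ elementwise by $Rg|_K=-\kappa\nabla q_K$, where $q_K$ solves the homogeneous Neumann problem on $K$ with source $g-\Pi_0g$. For $v\in V_0$ put $Ev=v-R\operatorname{div}v$. Then
$$\operatorname{div}Rg=g-\Pi_0g,\qquad\operatorname{div}Ev=\Pi_0\operatorname{div}v.$$

**Lemma 2 (conservative gluing).** For each $z$, let $X_z\subset L^2(\omega_z)^d$ be finite-dimensional, and let $S_z:Q_H\to L^2(\omega_z)^d$ be linear with
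$$\int_{\omega_z}S_zg\cdot\nabla(\chi_zq)=-\int_\Omega g\chi_zq\qquad\text{for all }q\in H^1(\Omega). \tag{5}$$
Then there are spaces $\hat X_z$, constructed on $\omega_z$, with $\dim\hat X_z\le\dim X_z+m_z$, such that
$$V=\Big\{Rg+\sum_zE(\chi_zS_zg):g\in Q_H\Big\}+\sum_zE(\chi_z\hat X_z) \tag{6}$$
satisfies $V\subset V_0$ and $\operatorname{div}V\subset Q_H$. Moreover, for every $g\in Q_H^0$ some $v\in V$ has $\operatorname{div}v=g$ and
$$\|u(g)-v\|_a\le\big(1+\sqrt{2d/\Lambda}\big)\Big(\sum_z\operatorname{dist}_{a(\omega_z)}\big(u(g)-S_zg,X_z\big)^2\Big)^{1/2}.$$

**Proof.** Let $Z_z$ be the closed space of all $e\in L^2(\omega_z)^d$ with $\int e\cdot\nabla(\chi_zq)=0$ for every $q\in H^1(\Omega)$. Equivalently, $\chi_ze\in V_0$ and $\operatorname{div}(\chi_ze)=\nabla\chi_z\cdot e$. Give $Z_z$ the $a(\omega_z)$ inner product.

Let $\hat X_z\subset Z_z$ be spanned by the orthogonal projection of $X_z$ onto $Z_z$ and by the Riesz representers of the functionals
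$$e\mapsto\int_Ac\,\nabla\chi_z\cdot e,\qquad A\in\mathcal A,\ c\in Q_A. \tag{7}$$
These functionals span a space of dimension at most $m_z$. By (5), $\chi_zS_zg\in V_0$. Hence $V\subset V_0$ and $\operatorname{div}V\subset Q_H$.

Let $g\in Q_H^0$ and $u=u(g)$. By (5), $u-S_zg\in Z_z$. Write $u-S_zg=\xi_z+e_z$ with $\xi_z\in\hat X_z$ and $e_z\perp\hat X_z$. All functionals (7) vanish at $e_z$, and
$$\|e_z\|_{a(\omega_z)}\le\operatorname{dist}_{a(\omega_z)}(u-S_zg,X_z).$$
Set $v=Rg+\sum_zE(\chi_z(S_zg+\xi_z))\in V$. Since $u=Rg+Eu$,
$$u-v=\sum_z\chi_ze_z-R\tau,\qquad\tau=\sum_z\nabla\chi_z\cdot e_z .$$
The function $\tau$ is $L^2$-orthogonal to every $Q_A$. In particular, $\operatorname{div}(u-v)=\Pi_0\tau=0$.

Write $R\tau|_K=-\kappa\nabla q_K$, and let $c_A\in Q_A$ be the best approximation of $q_K$ in (S). Then
$$\|R\tau\|_a^2=\sum_K\sum_{A\subset K}\int_A\tau(q_K-c_A)\le\frac h{\sqrt\Lambda}\|\kappa^{-1/2}\tau\|\,\|R\tau\|_a .$$
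By (4),
$$\|\kappa^{-1/2}\tau\|^2\le\frac{2d}{h^2}\sum_z\|e_z\|_{a(\omega_z)}^2,\qquad\Big\|\sum_z\chi_ze_z\Big\|_a^2\le\sum_z\|e_z\|_{a(\omega_z)}^2 .$$
These three inequalities give the claim. ∎

No global inf-sup constant occurs in this argument. That constant is where the contrast enters in [1].

## 4. Counting slowly decaying modes

Let $H^1_z(r)$ be the space of functions in $H^1(\Omega)$ that vanish a.e. outside $D_z(r)$. Call $\phi\in H^1(\Omega)$ *harmonic in $D_z(r)$* if $\int\kappa\nabla\phi\cdot\nabla q=0$ for all $q\in H_z^1(r)$.

**Lemma 3 (one shell).** Assume (S), and put $\theta=e^{-\sqrt\Lambda/3}$. Let $N'$ be the sum of $\dim Q_A$ over the cells contained in $\{r<|x-z|_\infty<r+3h\}$. The functions harmonic in $D_z(r+2h)$ have a subspace of codimension at most $N'$ on which
$$|\phi|_{D_z(r)}\le\theta\,|\phi|_{D_z(r+3h)} .$$
This does not require $\mathcal A$ to refine $\mathcal T_H$.

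**Proof.** Put $\beta=\sqrt\Lambda/(3h)$ and
$$w(x)=\exp\big(-\beta\min\{h,(|x-z|_\infty-r-h)_+\}\big).$$
Then $w=1$ on $D_z(r+h)$, $w=\theta$ outside $D_z(r+2h)$, and $|\nabla w|\le\beta w$.

Let $\Sigma$ be the union of the cells meeting $\{r+h<|x-z|_\infty<r+2h\}$. It lies in the shell of the statement, and $\nabla w=0$ a.e. outside $\Sigma$. Impose the conditions $\int_A\kappa w\phi c=0$ for $A\subset\Sigma$ and $c\in Q_A$. They define a subspace of codimension at most $N'$.

Write $\|\cdot\|_\Sigma$ for the norm of $L^2(\Sigma;\kappa\,dx)$. On this subspace, (S) gives
$$3\beta\|w\phi\|_\Sigma\le\|\nabla(w\phi)\|_\Sigma\le\|w\nabla\phi\|_\Sigma+\beta\|w\phi\|_\Sigma .$$
Hence $2\beta\|w\phi\|_\Sigma\le\|w\nabla\phi\|_\Sigma$. Testing the equation with $(w^2-\theta^2)\phi$ yields
$$\int_\Omega(w^2-\theta^2)\kappa|\nabla\phi|^2\le2\beta\|w\phi\|_\Sigma\|w\nabla\phi\|_\Sigma\le\int_\Sigma w^2\kappa|\nabla\phi|^2 .$$
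The integrand on the left is nonnegative. Keeping only the disjoint sets $D_z(r)$ and $\Sigma$ gives $(1-\theta^2)|\phi|^2_{D_z(r)}\le\theta^2|\phi|_\Sigma^2$. Therefore
$$|\phi|_{D_z(r)}^2\le\theta^2\big(|\phi|_{D_z(r)}^2+|\phi|_\Sigma^2\big)\le\theta^2|\phi|_{D_z(r+3h)}^2.\qquad∎$$

Imposing the constraints of $L$ shells together would cost the sum of their codimensions. The next lemma obtains half the decay rate for only twice their average.

**Lemma 4.** Let $D_0\subset\dots\subset D_L$ be open sets, let $0<\theta<1$, and let $\mathcal Y\subset L^2(D_L)^d$ be a linear space. Suppose that for each $1\le j\le L$,
$$\|v\|_{a(D_{j-1})}\le\theta\|v\|_{a(D_j)}$$
on a subspace of $\mathcal Y$ of codimension at most $N_j$. Then there is $X\subset\overline{\mathcal Y}$ with $\dim X\le\frac2L\sum_jN_j$ and
$$\operatorname{dist}_{a(D_0)}(v,X)\le\theta^{L/2}\|v\|_{a(D_L)}\qquad\text{for all }v\in\mathcal Y.$$

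**Proof.** Give $\overline{\mathcal Y}$ the $a(D_L)$ inner product. The form $a(D_0)$ is represented by a self-adjoint operator with spectrum in $[0,1]$. Let $X$ be its spectral subspace for $(\theta^L,1]$. Orthogonal projection onto $X$ gives the approximation bound.

Suppose $X$ contains a subspace of finite dimension $n\ge1$. Its nonzero elements satisfy $\|v\|^2_{a(D_0)}>\theta^L\|v\|^2_{a(D_L)}$. By density and compactness of its unit sphere, the same strict inequality holds on some $n$-dimensional $Y\subset\mathcal Y$.

Let $G_j$ be the $a(D_j)$ Gram matrix of a fixed basis of $Y$. These matrices are positive definite and nondecreasing in $j$. Thus all eigenvalues of $G_{j-1}^{-1}G_j$ are at least $1$. By the min–max principle, at least $n-N_j$ of them are at least $\theta^{-2}$. Hence
$$\theta^{-Ln}>\frac{\det G_L}{\det G_0}=\prod_{j=1}^L\frac{\det G_j}{\det G_{j-1}}\ge\theta^{-2(Ln-\sum_jN_j)} .$$
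This gives $n<\frac2L\sum_jN_j$. ∎

## 5. Proofs of Theorem 1 and Theorem 2(a)

**Proof of Theorem 1.** If $\Omega$ lies in a closed cube of side $8Lh$, take $V=u(Q_H^0)$. Otherwise put $\omega_z^*=D_z(4Lh)$. Its complement in $\Omega$ has positive measure, so the energy is coercive on $H_z^1(4Lh)$. Every point lies in at most $8^d$ of the sets $\omega_z^*$.

*Local spaces.* For $g\in Q_H$, let $p_z\in H^1_z(4Lh)$ solve $\int\kappa\nabla p_z\cdot\nabla q=\int gq$ for all $q$ in that space. Then $S_zg=-\kappa\nabla p_z|_{\omega_z}$ satisfies (5).

Apply Lemma 4 with $D_j=D_z(Lh+3jh)$ and
$$\mathcal Y=\{\kappa\nabla\phi|_{\omega_z^*}:\phi\text{ harmonic in }\omega_z^*\}.$$
Lemma 3 supplies its hypothesis. Let $X_z$ be the resulting space restricted to $\omega_z$. The shells are disjoint, so
$$\dim X_z\le\frac2L\sum_{A\subset\omega_z^*}\dim Q_A,\qquad\sum_z\dim X_z\le\frac{2\cdot8^dN_{\rm aux}}L . \tag{8}$$
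Define $V$ by (6).

*Accuracy.* For $g\in Q_H^0$, the function $p_z$ is the energy projection of $p(g)$. So $p(g)-p_z$ is harmonic in $\omega_z^*$, and $|p(g)-p_z|_{\omega_z^*}\le|p(g)|_{\omega_z^*}$. Therefore
$$\sum_z\operatorname{dist}_{a(\omega_z)}(u(g)-S_zg,X_z)^2\le8^d\theta^L\|u(g)\|_a^2\le8^d\theta^LC_\Omega^2\|g\|^2 .$$
Lemma 2 now gives the stated $\varepsilon$.

*Dimension.* Fix a point $x_A$ in each cell. If $\nabla\chi_z\not\equiv0$ on $A$, then
$$(L-3)h/2\le|x_A-z|_\infty\le(L+3)h/2 .$$
The set of such $z\in\mathbb R^d$ has volume at most $6d(4L)^{d-1}h^d$. Averaged over shifts $y\in[0,Lh)^d$, it contains at most $6d\,4^{d-1}/L\le8^d/L$ lattice points. So some shift has $\sum_zm_z\le8^dN_{\rm aux}/L$. Together with (8), this gives the count.

*Locality.* Use a basis of $Q_H$ whose members are each supported in one element $K$. For such $g$, we have $S_zg=0$ unless $\omega_z^*$ meets $K$. The operators $R$ and $E$ act element by element. The claimed radius follows. ∎

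**Proof of Theorem 2(a).** If $8lH\ge1$, use $V=u(Q_H^0)$ and assign at most one basis field to each element. Otherwise set
$$t=\lceil(nl)^{1/(d-1)}\rceil,\qquad h=H/t,\qquad L=lt .$$
Choose the convex pieces of each $K$ as a function of $\kappa|_K$, and intersect them with the Cartesian grid of side $h$. The resulting cells are convex, with at most $M$ in each grid cube. By (1), assumption (S) holds with $Q_A=\mathbb R$ and $\Lambda=1/(\gamma^2\rho)$.

Use the construction above with $y=0$. The accuracy bound holds for every shift, and $L\ge(nl^d)^{1/(d-1)}$. This gives the stated $\varepsilon$.

By (8), $\dim X_z\le C_dML^{d-1}$. The set where $\nabla\chi_z\ne0$ meets at most $C_dL^{d-1}$ grid cubes, so $m_z$ obeys the same bound. Hence
$$\dim\hat X_z\le C_dML^{d-1}\le 2^{d-1}C_dMnl^d.$$
Distribute the corresponding fields evenly among $l^d$ elements within distance $2lH$ of $z$. Since the lattice spacing is $Lh=lH$, each element receives fields from at most $C_d$ centres. Also assign to $K$ the field in (6) generated by $g=1_K$. All supports and dependencies lie within $C_dl$ layers. ∎

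## 6. Proof of Theorem 2(b)

Fix $p_0\in C_c^\infty(\Omega)$ equal to $x_1$ on $U=(1/4,3/4)^d$, and put $f=-2\Delta p_0$. Let $r=lH\le1/20$.

*Common local spaces.* Choose mesh vertices $z_1,\dots,z_I$ such that the cubes $z_i+r(-3,4)^d$ are disjoint and contained in $U$, with $Ir^d\ge c_0^2$. Here $c_0\in(0,1]$ depends only on $d$. Put $T_i=z_i+r(0,1)^d$.

Only $(3l)^d$ patches $K_l$ overlap $T_i$, and all of them lie in the core $z_i+r[-2,3]^d$. Thus, for every $\kappa$ equal to $2$ on the cores, $V(\kappa)|_{T_i}$ is one and the same space. Let $Y_i$ be this space plus the multiples of the constant field $e_1$. Then $\dim Y_i\le n(3l)^d+1$.

*A family of coefficients.* Let $m$ be the least positive integer with $m^{d-1}\ge2(n(3l)^d+1)$. For $\alpha=(\alpha_2,\dots,\alpha_d)\in\{1,\dots,m\}^{d-1}$, define the harmonic function
$$\psi_\alpha(x)=c_\alpha e^{\pi|\alpha|_2x_1}\prod_{j=2}^d\cos(\pi\alpha_jx_j).$$
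The fields $\nabla\partial_1\psi_\alpha$ are orthogonal in $L^2((0,1)^d)$. Choose $c_\alpha>0$ to make them orthonormal; then $c_\alpha\le C_d$.

Fix $\zeta\in C_c^\infty((-3,4)^d)$ equal to $1$ on $[-2,3]^d$, and put
$$\Psi_\alpha(x)=r^2\sum_i(\zeta\psi_\alpha)\big((x-z_i)/r\big).$$
Both $|\Delta\Psi_\alpha|$ and $|\nabla\partial_1\Psi_\alpha|$ are bounded by $\Gamma=e^{C_dm}$. Define
$$\delta=\frac{c_0}{8\Gamma^2},\qquad\kappa_\alpha=2(1-\delta\Delta\Psi_\alpha),\qquad\tilde p_\alpha=p_0+\delta\,\partial_1\Psi_\alpha .$$
Each $\kappa_\alpha$ is smooth, takes values in $[1,3]$, and equals $2$ on the cores.

*Their solutions.* Since $\nabla p_0=e_1$ on the support of $\Psi_\alpha$,
$$\kappa_\alpha\nabla\tilde p_\alpha=2\nabla p_0+2\delta\big(\nabla\partial_1\Psi_\alpha-e_1\Delta\Psi_\alpha\big)-2\delta^2\Delta\Psi_\alpha\,\nabla\partial_1\Psi_\alpha .$$
The middle term is divergence-free and compactly supported. So the exact pressure $p_\alpha$ for $\kappa_\alpha$ satisfies
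$$\int\kappa_\alpha\nabla(p_\alpha-\tilde p_\alpha)\cdot\nabla q=2\delta^2\int\Delta\Psi_\alpha\,\nabla\partial_1\Psi_\alpha\cdot\nabla q\qquad\text{for all }q\in H^1(\Omega).$$
Taking $q=p_\alpha-\tilde p_\alpha$ gives
$$\|\kappa_\alpha\nabla(p_\alpha-\tilde p_\alpha)\|\le4\delta^2\Gamma^2=c_0\delta/2. \tag{9}$$

*Dimension count.* On $T_i$ we have
$$\kappa_\alpha\nabla\tilde p_\alpha=2e_1+2\delta(\nabla\partial_1\psi_\alpha)((x-z_i)/r).$$
The second terms form $m^{d-1}$ orthogonal vectors in $L^2(T_i)^d$, each of squared norm $4\delta^2r^d$. Since $\dim Y_i\le m^{d-1}/2$, Bessel's inequality shows that their squared distances to $Y_i$ average at least $2\delta^2r^d$.

Summing over $i$, we find one $\alpha$ with $\operatorname{dist}_{L^2}(\kappa_\alpha\nabla\tilde p_\alpha,V(\kappa_\alpha))\ge c_0\delta$. By (9) and $\kappa_\alpha\le3$, the exact velocity has $a$-distance at least $c_0\delta/(2\sqrt3)$ from $V(\kappa_\alpha)$. Since $m\le C_d(nl^d)^{1/(d-1)}$, the claim follows. ∎

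The function $\tilde p_\alpha$ has compact support, so the proof also applies with Dirichlet conditions. It covers primal methods too: apply it to the fluxes of their trial functions.

## 7. Proof of Theorem 3

In this section $C$ depends only on $d$ and $B$. Extend $\kappa$ to $\mathbb R^d$ by repeated even reflection. *Harmonic* now means a weak solution of $\operatorname{div}(\kappa\nabla\phi)=0$ in an open subset of $\mathbb R^d$.

For a mesh vertex $z$, put $U_j=z+(-2^jH,2^jH)^d$. Define $j_*$ by $1\le2^{j_*}H<2$, and put $\sigma=2+d/2$. The key step is to find one small space that approximates harmonic functions from all scales at once.

**Lemma 5.** There is a space $W_z\subset H^1(U_0)$ such that, for every $0\le j\le j_*$ and every harmonic $\phi\in H^1(U_j)$,
$$\inf_{w\in W_z}|\phi-w|_{U_0}\le C\,2^{-\sigma j}|\phi|_{U_j}. \tag{10}$$
Its dimension is at most $2\lceil3\sqrt B\rceil-2$ if $d=2$, and at most $C_dB^{d/2}(1+\log_2j_*)$ if $d\ge3$.

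### Proof of Lemma 5 for $d\ge3$

Choose $\Lambda$ so that $\theta=e^{-\sqrt\Lambda/3}=2^{-4\sigma}$. For $j\ge1$, apply Lemma 3 on the domain $U_j$ with $r=2^{j-1}H$ and $h=r/3$. By (1), a partition of $U_j$ into $N_*\le C_dB^{d/2}$ equal cubes satisfies the inequality in (S), with $Q_A=\mathbb R$ and this $\Lambda$. So harmonic functions satisfy $|\phi|_{U_{j-1}}\le\theta|\phi|_{U_j}$ on a subspace of codimension at most $N_*$.

For each power of two $L\le j_*$, apply Lemma 4 to $U_0\subset\dots\subset U_L$ and the closed space of fluxes of harmonic functions in $H^1(U_L)$. This gives a space $W^{(L)}$ of potentials with dimension at most $2N_*$. If $L\le j<2L$ and $\phi$ is harmonic in $U_j$, then
$$\inf_{w\in W^{(L)}}|\phi-w|_{U_0}\le2^{-2\sigma L}|\phi|_{U_L}\le2^{-\sigma j}|\phi|_{U_j}.$$
Take $W_z=\sum_LW^{(L)}|_{U_0}$. For $j=0$, take $w=0$. ∎

### Proof of Lemma 5 for $d=2$

Identify $\mathbb R^2$ with $\mathbb C$, and let $\mathbb D_r$ be the Euclidean disc of radius $r$ about $z$. Put $b=\sqrt B$. Let $\hat\kappa=\kappa/b$ on the square $(-2,3)^2$, which contains $U_{j_*}$, and let $\hat\kappa=1$ elsewhere. Then $\nu=(1-\hat\kappa)/(1+\hat\kappa)$ has compact support and $|\nu|\le(b-1)/(b+1)$. Consider the real-linear equation
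$$\bar\partial F=\nu\,\overline{\partial F}. \tag{11}$$
For $F=\phi+i\phi^*$, it is equivalent to $\nabla\phi^*=\hat\kappa(-\partial_2\phi,\partial_1\phi)$. Thus, on a disc inside the square, the harmonic functions are exactly the real parts of solutions of (11). The imaginary parts solve the equation with coefficient $\hat\kappa^{-1}$.

We use three standard facts from [16, Chapters 3–5].

- **Factorization.** Every $H^1_{\rm loc}$ solution of (11) on a domain has the form $\Theta\circ\Phi$, where $\Theta$ is holomorphic and $\Phi$ is a $b$-quasiconformal homeomorphism of $\mathbb C$. In particular, solutions are continuous and obey the argument principle.
- **Quasisymmetry.** With $\eta(t)=C\max(t^b,t^{1/b})$, every such $\Phi$ satisfies
$$\frac{|\Phi(x)-\Phi(x_0)|}{|\Phi(y)-\Phi(x_0)|}\le\eta\Big(\frac{|x-x_0|}{|y-x_0|}\Big).$$
- **Cauchy transform.** For compactly supported $\omega\in L^2$, the Cauchy transform $\mathcal C\omega$ lies in $H^1_{\rm loc}$ and is $O(1/|x|)$ at infinity. It satisfies $\bar\partial\mathcal C\omega=\omega$ and $\partial\mathcal C\omega=\mathcal S\omega$, where the Beurling transform $\mathcal S$ is an isometry of $L^2$.

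*Step 1: generalized polynomials.* For a complex polynomial $P$, the equation $\omega=\nu\,\overline{P'+\mathcal S\omega}$ has a unique solution in $L^2$, by contraction. This solution has compact support. The function $F_P=P+\mathcal C\omega$ solves (11) on $\mathbb C$ and depends real-linearly on $P$. For constant $P$ we have $F_P=P$.

If $\deg P\ge1$, write $F_P=\Theta\circ\Phi$. The entire function $\Theta$ tends to infinity at infinity, so it is a polynomial. Comparing winding numbers on large circles gives $\deg\Theta=\deg P$. Hence $F_P$ has at most $\deg P$ zeros whenever $P\ne0$.

Put $m=\lceil3b\rceil$ and
$$W=\{\operatorname{Re}F_P:\deg P<m,\ P(0)=0\},\qquad W_z=W|_{U_0}.$$
Then $\dim W\le2m-2$, and $W$ depends on neither $z$ nor $H$.

*Step 2: interpolation.* For $j\le3$, estimate (10) holds with $w=0$. Let $j\ge4$ and $r=2^{j-1}H\ge8H$, so that $\mathbb D_{2r}\subset U_j$.

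Given a harmonic $\phi\in H^1(U_j)$, form $F=\phi+i\phi^*$ on $\mathbb D_{2r}$ and subtract its mean. Local boundedness of weak solutions [18, Theorem 8.17] and Poincaré's inequality give
$$\max_{\partial\mathbb D_r}|F|\le Cr^{-1}\|F\|_{L^2(\mathbb D_{2r})}\le C|\phi|_{U_j}. \tag{12}$$

Fix distinct points $a_1,\dots,a_m\in\mathbb D_H$. For $1\le i\le m$, consider the real-linear map
$$P\mapsto(F_P(a_1),\dots,F_P(a_i))$$
from polynomials of degree less than $i$ to $\mathbb C^i$. It is injective by Step 1, hence bijective. Let $P_i$ be the polynomial for which $G_i=F-F_{P_i}$ vanishes at $a_1,\dots,a_i$. Put $P_0=0$ and $G_0=F$.

*Step 3: interpolation is stable at every scale.* We claim that, for $0\le i<m$,
$$\max_{\partial\mathbb D_r}|G_{i+1}|\le\big(1+\eta(3)^i\big)\max_{\partial\mathbb D_r}|G_i|. \tag{13}$$
Let $T=G_i-G_{i+1}=F_{P_{i+1}-P_i}$. We may assume $T\not\equiv0$. It comes from a polynomial of degree at most $i$ and vanishes at $a_1,\dots,a_i$. By Step 1,
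$$T=c\prod_{s=1}^i(\Phi-\Phi(a_s))$$
for some $c\ne0$ and some $b$-quasiconformal $\Phi$. So $T$ has winding number $i$ along $\partial\mathbb D_r$. For $x,y\in\partial\mathbb D_r$ we have $|x-a_s|\le3|y-a_s|$. Quasisymmetry therefore gives
$$\max_{\partial\mathbb D_r}|T|\le\eta(3)^i\min_{\partial\mathbb D_r}|T|.$$

Suppose that $\min|T|>\max|G_i|$ on this circle. Then $G_{i+1}=G_i-T$ does not vanish there and also has winding number $i$. By the argument principle it has exactly $i$ zeros in $\mathbb D_r$, counted with multiplicity. But it vanishes at $a_1,\dots,a_{i+1}$, a contradiction. Hence $\min|T|\le\max|G_i|$, and (13) follows.

*Step 4: the remainder is small.* Factor $G_m=\Theta\circ\Phi$ on $\mathbb D_{2r}$. The quotient $G_m/\prod_{s=1}^m(\Phi-\Phi(a_s))$ is a holomorphic function of $\Phi$. Its modulus on $\overline{\mathbb D}_r$ is therefore largest at some $y\in\partial\mathbb D_r$.

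For $x\in\mathbb D_{2H}$ we have $|x-a_s|/|y-a_s|\le6H/r<1$. Using (12), (13) and $m/b\ge3$, we get
$$|G_m(x)|\le\eta(6H/r)^m|G_m(y)|\le C(H/r)^{m/b}|\phi|_{U_j}\le C2^{-3j}|\phi|_{U_j}.$$
Since $U_0\subset\mathbb D_{\sqrt2H}$, Caccioppoli's inequality gives $|\operatorname{Re}G_m|_{U_0}\le C\sup_{\mathbb D_{2H}}|G_m|$. Up to an additive constant, $\operatorname{Re}G_m=\phi-w$ with $w\in W$. This proves (10) with $\sigma=3$. ∎

### Proof of Theorem 3(a)

Let $g\in Q_H^0$. Extend $g$ and $p=p(g)$ by even reflection, so that $-\operatorname{div}(\kappa\nabla p)=g$ in $\mathbb R^d$. For $0\le j\le j_*$, let $p_j^z\in H_0^1(U_j)$ solve the same equation in $U_j$. Put $p^z_{j_*+1}=p$.

The function $\phi_j=p^z_{j+1}-p^z_j$ is harmonic in $U_j$, and $p-p_0^z=\sum_{j=0}^{j_*}\phi_j$ on $U_0$. Moreover,
$$|\phi_j|_{U_j}\le|p^z_{j+1}|_{U_j}\le C2^jH\|g\|_{L^2(U_{j+1})}.$$
The first inequality is energy orthogonality. The second follows from Friedrichs' inequality when $j<j_*$, and from the global energy bound when $j=j_*$.

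As $z$ varies, the cubes $U_{j+1}$ lie in $(-4,5)^d$ and overlap at most $C2^{jd}$ times. Lemma 5 and Minkowski's inequality give
$$\Big(\sum_z\inf_{w\in W_z}|p-p_0^z-w|_{U_0}^2\Big)^{1/2}\le CH\|g\|\sum_{j\ge0}2^{(1+d/2-\sigma)j}\le CH\|g\|. \tag{14}$$

Apply Lemma 2 with $\mathcal A=\mathcal T_H$, $h=H$, $Q_A=\mathbb R$, $\Lambda=1/(\gamma^2B)$, $L=1$ and $y=0$. The $\chi_z$ are now the multilinear hat functions, $\omega_z=U_0\cap\Omega$, and $m_z\le2^d$. Take
$$X_z=\kappa\nabla W_z|_{\omega_z},\qquad S_zg=-\kappa\nabla p_0^z|_{\omega_z}.$$
The map $S_z$ is defined for every $g\in Q_H$ and depends only on $g|_{\omega_z}$. It satisfies (5), because $p_0^z$ is even across the faces of $\Omega$ through $z$, and the even extension of $\chi_zq$ lies in $H_0^1(U_0)$.

By (14), the space (6) is $CH$-accurate. Its spanning fields have the stated supports, and there are at most $\dim W_z+2^d\le n$ of them per vertex. ∎

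### Proof of Theorem 3(b)

Extend the Dirichlet solution $p$ and its source $f$ by odd reflection. The derivation of (14) is unchanged, and $|p_0^z|_{U_0}\le CH\|f\|_{L^2(U_0)}$. Hence there are $w_z\in W_z$ with
$$\sum_z|p-w_z|^2_{U_0}\le CH^2\|f\|^2 .$$

At interior vertices, add the constants to $W_z$. At boundary vertices, antisymmetrize $W_z$ across the faces of $\Omega$ through $z$; this operation fixes $p$ and does not increase energy. In both cases we may then assume that $p-w_z$ has mean zero on $U_0$.

The space $\sum_z\chi_zW_z$ lies in $H_0^1(\Omega)$. By (1) and (4),
$$\Big|p-\sum_z\chi_zw_z\Big|_\Omega^2\le C\sum_z|p-w_z|_{U_0}^2\le CH^2\|f\|^2 .$$
Galerkin optimality completes the proof. ∎
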